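\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\title{\bf Optimal Field Size for MR Codes with Three Heavy Parities,\\ and Smaller Fields for SD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erasure codes for storage often combine $h$ heavy parities, computed from all the data, with local parities that protect disjoint groups of symbols. Such a code is maximally recoverable (MR) if no code of the same shape corrects an erasure pattern that it fails to correct. Sector-disk (SD) codes correct a prescribed part of these patterns. The smallest field over which such codes of length $n$ exist is known in very few cases.

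We construct explicit MR codes with three heavy parities over fields of size $O(n^2)$, for any fixed number of groups and any number of local parities. This is optimal when there are at least three groups. For groups of fixed size and every odd $h\geq 3$, we construct SD codes over fields of size $O(n^{h-2})$, and of size $O(n^{7/3})$ when $h=5$. We also give smaller fields for MR codes with two groups, and prove the first superlinear lower bound for them.
\end{abstract}

\section{Introduction}

Take $k$ data symbols over $\F_q$, append $h$ heavy parities, and split the resulting $k+h$ symbols into $g$ sets of size $r$. Extend each set by $a\geq1$ local parities to a codeword of an MDS code. The extended sets are the local groups, and the total length is $n=g(r+a)$. The code is Maximally Recoverable (MR), or partial MDS~\cite{BHH,GHJY}, if it corrects any $a$ erasures in every group together with $h$ further erasures. For SD codes~\cite{PBH}, which we consider only for $a=1$, the first erasure is required to be at the same position in every group. Arithmetic is cheaper in small fields, so one wants to minimize $q$. We treat $h$ and $a$ as constants.

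Our starting point is the work of Hu and Yekhanin~\cite{HY}, who gave two constructions for $a=1$. The first yields SD codes with $h=3$ and $q=O(r^3n)$. The second yields MR codes with $q=O(n)^{h+g-1-\lceil h/g\rceil}$. Under certain congruence conditions it saves a factor of $n$, which gives $q=O(n^{h/2})$ for $g=2$ and $4\mid h$.

Suppose first that $g$ is fixed. Dhar and Gopi~\cite{DG} extended the MR construction of~\cite{HY} to all $a$, with exponent $h+(g-1)a-\lceil h/g\rceil$. Gopi and Guruswami~\cite{GG} and Cai, Miao, Schwartz and Tang~\cite{CMST} obtained $q=O(\max\{g,r\})^h$. For $a=1$ the exponent $\lfloor (g+h)/2\rfloor$ is also available~\cite{GHJY,HY}. Gopi, Guruswami and Yekhanin~\cite{GGY} showed that $q=O(n)$ suffices for $h=2$, and that $q=\Omega(nr)$ is necessary for $h=3$ and $g\geq3$. The best general upper bound for $h=3$ has remained $O(n^3)$. For $a=1$ one can do better by combining~\cite[Theorem~1.5]{GG} with the best known codes of distance five (see~\cite{Dumer,YD}). This gives $O(n^2)$ for $g\leq3$ and $O(n^{7/3})$ for larger $g$. The lower bounds of~\cite{GGY} leave open whether linear field size suffices for $g=2$, and for $(g,h,a)=(3,4,1)$. See~\cite{BG} for a recent survey.

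Suppose next that $r$ is fixed and $g$ grows. For $h\geq4$ the best SD codes we know of are MR codes. These have field size $O(n^{h-1})$~\cite{GHJY}, $O(n^r)$~\cite{MK}, or roughly $n^{h-2+1/(h-1)}$ by the work of Liu and Xing~\cite{LX}. For $h=5$, Dumer's codes of distance six~\cite{Dumer} bring the last exponent down to $3$.

\subsection{Our results}

All constructions below are explicit.
\begin{itemize}
\item Our main result (Theorem~\ref{thm:h3}) is a family of MR codes with $h=3$ and $q=O(n^2)$, for every fixed $g$ and every $a$. The field can have characteristic two. Hence the optimal field size is $\Theta(n^2)$ for every fixed $g\geq3$.

\item We extend the SD theorem of~\cite{HY} to every odd $h\geq3$, with $q=O(n^{h-2})$ for fixed $r$, and with $q=O(n^{7/3})$ for $h=5$ (Corollary~\ref{cor:sd}). For $h=3$ we reduce $O(r^3n)$ to $O(rn+r^3)$.

\item We remove the conditions on the characteristic from the saving in~\cite{HY} and extend it to all $a$. For two groups we reach the exponent $s+\min\{a,s\}$, where $s=\lfloor (h-1)/2\rfloor$ (Theorem~\ref{thm:general}). In particular $O(n^{h/2})$ suffices for $a=1$ and every even $h\geq4$, and $O(n^2)$ suffices for $h=4$ and every $a$.

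\item Every MR code with $h\geq3$ and $g\geq2$ has $q=\Omega(r^{4/3})$, and $q=\Omega(r^{3/2})$ if $h=3$ or $g\geq3$ (Theorem~\ref{thm:lower}). This rules out linear field size in both cases left open in~\cite{GGY}.
\end{itemize}

The table compares the exponents of $n$ in the upper bounds.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
Setting & Best earlier & This paper\\
\hline
MR, $h=3$, $a=1$, fixed $g\geq4$ & $7/3$ & $2$ (optimal)\\
MR, $h=3$, $a\geq2$, fixed $g\geq3$ & $3$ & $2$ (optimal)\\
MR, $g=2$, $a=1$, $h=6,10,14,\ldots$ & $h/2+1$ & $h/2$\\
MR, $g=2$, $a\geq2$, even $h\geq4$ & $\min\{h/2+a,\,h\}$ & $\min\{h/2+a-1,\,h-2\}$\\
SD, $h=5$, fixed $r\geq3$ & $3$ & $7/3$\\
SD, odd $h\geq7$, fixed $r\geq h-1$ & $h-2+\frac{1}{h-1}$ & $h-2$
\end{tabular}
\end{center}
We do not improve the exponent $h/2$ of~\cite{HY} for $g=2$, $a=1$ and $4\mid h$, nor the bounds for SD codes with even $h$ and fixed $r$. For two groups our upper and lower bounds do not meet.

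\section{Preliminaries}

Throughout, $g,r\geq2$, $a\geq1$, and $0^0=1$.

\begin{definition}[local codes]
Let $k=gr-h\geq1$ and $n=g(r+a)$. A {\em $(k,r,h,a)$-local code} over $\F_q$ is a linear $[n,k]$ code with a parity check matrix
\begin{equation}\label{eq:H}
H=\left[\begin{array}{ccc}
A_1 & & \\
 & \ddots & \\
 & & A_g\\
\hline
B_1 & \cdots & B_g
\end{array}\right],
\end{equation}
where each $A_i$ is an $a\times(r+a)$ matrix in which any $a$ columns are linearly independent, and each $B_i$ is an $h\times(r+a)$ matrix. We write $v_{i,j,b}$ for the entry in row $b$ and column $j$ of $B_i$.
\end{definition}

The codes in~\cite{HY} are those with $a=1$ and $A_i=(1,\ldots,1)$. All our codes have this form when $a=1$.

\begin{definition}[MR and SD codes]
A {\em pattern} is a tuple $E=(E_1,\ldots,E_g)$ of sets $E_i\subseteq[r+a]$ such that the numbers $e_i=|E_i|-a$ are non-negative and sum to $h$. It is {\em correctable} if the $ga+h$ columns $(i,j)$ of $H$ with $j\in E_i$ are linearly independent. A local code is {\em MR} if all patterns are correctable. A local code with $a=1$ is {\em SD} if all patterns with $E_1\cap\cdots\cap E_g\neq\emptyset$ are correctable.
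\end{definition}

Let $Z_i(E_i)$ be the space of vectors in the kernel of $A_i$ that are supported on $E_i$. It has dimension $e_i$, so $Z(E)=\bigoplus_i Z_i(E_i)$ has dimension $h$. The pattern $E$ is correctable exactly when the map $(z_1,\ldots,z_g)\mapsto\sum_iB_iz_i$ is injective on $Z(E)$. If all $A_i$ have entries in a subfield $K$, we write $Z_i^K(E_i)$ and $Z^K(E)$ for the corresponding spaces over $K$. A $K$-basis of $Z^K(E)$ is an $\F_q$-basis of $Z(E)$.

The first lemma isolates the mechanism behind the MR codes of~\cite{HY}, in the form given to it in~\cite{DG}. The case $K=\F_2$, $t=0$ is the criterion for linearized codes from~\cite{GHJY}.

\begin{lemma}\label{lem:ext}
Let the matrices $A_i$ have entries in a finite field $K$. Let $P\in K^{t\times n}$ and $P'\in K^{m\times n}$, where $0\leq t<h$. Put $q=|K|^m$, fix a $K$-basis of $\F_q$, and read column $(i,j)$ of $P'$ as an element $\beta_{i,j}\in\F_q$. Let the heavy rows of $H$ be the $t$ rows of $P$ and the rows $\big(\beta_{i,j}^{|K|^b}\big)_{i,j}$ for $0\leq b<h-t$. Then a pattern $E$ is correctable provided that
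\begin{itemize}
\item[(i)] $P$ maps $Z^K(E)$ onto $K^t$, and
\item[(ii)] no non-zero $z\in Z^K(E)$ satisfies both $Pz=0$ and $P'z=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (i), the kernel of $P$ in $Z^K(E)$ has a basis $z^{(1)},\ldots,z^{(h-t)}$. This is also a basis of the kernel of $P$ in $Z(E)$. By (ii), the elements $\gamma_l=\sum_{i,j}z^{(l)}_{i,j}\beta_{i,j}$ are linearly independent over $K$. The last $h-t$ rows of $H$ send $z^{(l)}$ to $\big(\gamma_l^{|K|^b}\big)_{0\leq b<h-t}$. These vectors form a square Moore matrix of $K$-independent elements, which is non-singular~\cite[Lemma~3.51]{LN}.
\end{proof}

In our MR codes the local checks are Vandermonde matrices
\begin{equation}\label{eq:A}
A_i=\big(x_{i,j}^{\,b}\big)_{0\leq b<a,\ j\in[r+a]},
\end{equation}
where $x_{i,1},\ldots,x_{i,r+a}$ are distinct elements of a subfield $K$. For $z_i\in Z_i^K(E_i)$ and $b\geq0$ put
$$S_i(b)=\sum_{j\in E_i}z_{i,j}\,x_{i,j}^{a+b},\qquad\text{and put}\qquad \sigma_i=\sum_{j\in E_i}x_{i,j}.$$

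\begin{lemma}\label{lem:sums}
Let $A_i$ be given by~(\ref{eq:A}).
\begin{itemize}
\item[(a)] The map $z_i\mapsto(S_i(0),\ldots,S_i(e_i-1))$ is a bijection from $Z_i^K(E_i)$ to $K^{e_i}$.
\item[(b)] If $e_i\geq1$ and $S_i(b)=0$ for $0\leq b\leq e_i-2$, then $S_i(e_i)=\sigma_iS_i(e_i-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the Vandermonde matrix with exponents $0,\ldots,a+e_i-1$ on $a+e_i$ distinct points is invertible. For (b), let
$$f(X)=\prod_{j\in E_i}(X-x_{i,j})=X^{a+e_i}-\sigma_iX^{a+e_i-1}+\cdots$$
and expand $\sum_{j\in E_i}z_{i,j}f(x_{i,j})=0$. The terms of degree at most $a+e_i-2$ contribute nothing, by the local checks and the hypothesis.
\end{proof}

\section{The construction of MR codes with $h=3$}\label{sec:h3}

We use the same evaluation points in all groups. The heavy rows are three consecutive powers, and we distinguish the groups by adding multiples of the first heavy row to the other two.

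Let $G\geq g$ be a prime power and choose $\ell$ with $G^\ell\geq r+a$. Put $K=\F_{G^{\ell+1}}$ and $q=|K|^2$. Let $\Tr:K\to\F_G$ be the trace. It is $\F_G$-linear and onto, so its kernel has $G^\ell$ elements. Choose
\begin{itemize}
\item distinct $x_1,\ldots,x_{r+a}\in K$ with $\Tr(x_j)=0$;
\item distinct $\omega_1,\ldots,\omega_g\in\F_G$;
\item $\theta\in K$ with $\Tr(\theta)=1$, and $\alpha\in\F_q\setminus K$.
\end{itemize}
Define $A_i$ by~(\ref{eq:A}) with $x_{i,j}=x_j$, and set
\begin{equation}\label{eq:h3}
v_{i,j,1}=x_j^a,\qquad v_{i,j,2}=x_j^{a+1}+\theta\omega_i^2x_j^a,\qquad v_{i,j,3}=x_j^{a+2}+\alpha\omega_ix_j^a .
\end{equation}
The term containing $\alpha$ handles additional erasures in two groups. For three groups we use the point set $\{(\omega,y)\in\F_G\times K:\Tr(y)=\omega^2\}$, in which no three points with distinct first coordinates are collinear. Lifting a conic through the trace in this way goes back to Korchm\'aros and Mazzocca~\cite{KM}.

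\section{The proof of the construction with $h=3$}

\begin{theorem}\label{thm:h3}
The matrix $H$ of Section~\ref{sec:h3} defines a $(k,r,3,a)$-local MR code over a field of size $q=G^{2\ell+2}$. In particular, one can take $q=n^2$ if $g$ is a prime power and $r+a$ is a power of $g$. For arbitrary $g,r,a$ one can take $q$ to be a power of two smaller than $16g^2n^2$.
\end{theorem}

\begin{proof}
Fix a pattern $E$. For $z_i\in Z_i^K(E_i)$, formula~(\ref{eq:h3}) gives
$$B_iz_i=\big(S_i(0),\ \ S_i(1)+\theta\omega_i^2S_i(0),\ \ S_i(2)+\alpha\omega_iS_i(0)\big)^T .$$
By Lemma~\ref{lem:sums}(a), $Z_i^K(E_i)$ has a basis on which $(S_i(0),\ldots,S_i(e_i-1))$ runs through the unit vectors. Together these bases form a basis of $Z(E)$. Let $M$ be the $3\times3$ matrix whose columns are their images. We must show that $\det M\neq0$. Below, $*$ stands for an unspecified element of $K$.

\textit{\textbf{One group has additional erasures:}} Say $e_i=3$. Then
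$$M=\left[\begin{array}{ccc}1&0&0\\ \theta\omega_i^2&1&0\\ \alpha\omega_i&0&1\end{array}\right],\qquad \det M=1 .$$

\textit{\textbf{Two groups have additional erasures:}} Say $e_{i_1}=2$ and $e_{i_2}=1$. Then
$$M=\left[\begin{array}{ccc}1&0&1\\ {*}&1&{*}\\ {*}+\alpha\omega_{i_1}&{*}&{*}+\alpha\omega_{i_2}\end{array}\right].$$
By linearity in the last row, $\det M={*}+\alpha(\omega_{i_2}-\omega_{i_1})$. The coefficient of $\alpha$ is a non-zero element of $K$, and $\alpha\notin K$. So $\det M\neq0$.

\textit{\textbf{Three groups have additional erasures:}} Say $e_{i_1}=e_{i_2}=e_{i_3}=1$. By Lemma~\ref{lem:sums}(b), the basis vector of group $i$ has $S_i(0)=1$ and $S_i(1)=\sigma_i$. Hence $\det M={*}+\alpha\Delta$, where
$$\Delta=\det\left[\begin{array}{ccc}
1&1&1\\
\sigma_{i_1}+\theta\omega_{i_1}^2&\sigma_{i_2}+\theta\omega_{i_2}^2&\sigma_{i_3}+\theta\omega_{i_3}^2\\
\omega_{i_1}&\omega_{i_2}&\omega_{i_3}
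\end{array}\right]\in K .$$
The cofactors of the middle row lie in $\F_G$. So $\Tr(\Delta)$ is obtained by applying the trace to each entry of that row. Each $\sigma_i$ is a sum of elements of trace zero, and $\Tr(\theta\omega_i^2)=\omega_i^2$. Therefore
$$\Tr(\Delta)=\det\left[\begin{array}{ccc}
1&1&1\\
\omega_{i_1}^2&\omega_{i_2}^2&\omega_{i_3}^2\\
\omega_{i_1}&\omega_{i_2}&\omega_{i_3}
\end{array}\right]\neq0 .$$
Thus $\Delta\neq0$, and again $\det M\neq0$.

It remains to bound the field size. If $G=g$ and $G^\ell=r+a$, then $|K|=n$. In general let $G$ be the least power of two with $G\geq g$, and take $\ell$ minimal. Then $|K|<G^2(r+a)<4gn$.
\end{proof}

The matching lower bound is due to~\cite{GGY}. It is also contained in Theorem~\ref{thm:lower}(c) below.

\begin{corollary}
Fix $g\geq3$ and $a\geq1$. The smallest field that admits a $(k,r,3,a)$-local MR code with $g$ groups has size $\Theta(n^2)$.
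\end{corollary}

\section{The construction of SD codes with odd $h$}\label{sec:sd}

Let $a=1$, $A_i=(1,\ldots,1)$, and $h=2s+1\geq3$. We label each column by a binary string. As in~\cite{HY}, its prefix is a BCH column that depends only on the position inside the group. Its suffix has the product form used in~\cite{GHJY}. The prefix will force the number of additional erasures in a dependency to be even, so the suffix has to deal with only $h-1$ groups at a time.

Let $R$ be the least power of two with $R\geq r+1$, and let $f_1,\ldots,f_{r+1}\in\F_R$ be distinct. We identify fields of characteristic two with spaces of binary strings by $\F_2$-linear maps, and write $\circ$ for concatenation. Put
$$\lambda_j=f_j\circ f_j^3\circ\cdots\circ f_j^{2s+1}.$$
Let $Q\geq R^{\lceil s/2\rceil}$ be a power of two. Let $\mu_j\in\F_Q$ consist of the first $\lceil s/2\rceil$ blocks of $\lambda_j$, padded with zeros. Choose $y_1,\ldots,y_g\in\F_Q^\rho$ so that
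\begin{equation}\label{eq:y}
\text{any $h-1$ or fewer of the vectors $(1,y_1),\ldots,(1,y_g)$ are linearly independent over $\F_Q$.}
\end{equation}
Put $q=R^{s+1}Q^\rho$ and define
\begin{equation}\label{eq:sd}
\beta_{i,j}=\lambda_j\circ\mu_jy_i\in\F_q,\qquad v_{i,j,b}=\beta_{i,j}^{2^{b-1}}\quad(b\in[h]).
\end{equation}

\section{Proofs for the SD construction}

\begin{theorem}\label{thm:sd}
The matrix $H$ of Section~\ref{sec:sd} defines an SD code over a field of size $R^{s+1}Q^\rho$.
\end{theorem}

\begin{proof}
We use the BCH bound in the following form. If $T\subseteq[r+1]$ is non-empty and has even size at most $2u$, then
\begin{equation}\label{eq:bch}
\sum_{j\in T}f_j\circ f_j^3\circ\cdots\circ f_j^{2u-1}\neq0 .
\end{equation}
Otherwise, squaring shows that $\sum_{j\in T}f_j^b=0$ for all $0\leq b<2u$, contradicting the invertibility of Vandermonde matrices.

Let $E$ be a pattern and let $j_0$ lie in every $E_i$. We apply Lemma~\ref{lem:ext} with $K=\F_2$ and $t=0$. If condition (ii) fails, there are sets $T_i\subseteq E_i$ of even size, not all empty, with
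\begin{equation}\label{eq:dep}
\sum_{i}\sum_{j\in T_i}\beta_{i,j}=0 .
\end{equation}
Let $w_j$ be the number of sets $T_i$ that contain $j$. Then $\sum_{j\neq j_0}w_j\leq\sum_ie_i=2s+1$.

Consider $T=\{j:w_j\text{ is odd}\}$. Its size is at most $2s+2$, and is even because $\sum_jw_j=\sum_i|T_i|$ is even. The prefixes in~(\ref{eq:dep}) give $\sum_{j\in T}\lambda_j=0$. By~(\ref{eq:bch}), $T$ is empty. Hence all $w_j$ are even, and
$$\sum_{j\neq j_0}w_j\leq2s .$$
This has two consequences. First, every non-empty $T_i$ contains an index other than $j_0$, so at most $2s=h-1$ of the $T_i$ are non-empty. Second, at most $s$ indices $j\neq j_0$ have $w_j>0$. So $|T_i|\leq s+1$, and since $|T_i|$ is even, $|T_i|\leq2\lceil s/2\rceil$.

Put $c_i=\sum_{j\in T_i}\mu_j$. By~(\ref{eq:bch}), $c_i\neq0$ exactly when $T_i$ is non-empty. We have $\sum_ic_i=\sum_jw_j\mu_j=0$, and the suffixes in~(\ref{eq:dep}) give $\sum_ic_iy_i=0$. This contradicts~(\ref{eq:y}).
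\end{proof}

For $h=5$ we take the $y_i$ from Dumer's codes of distance five~\cite{Dumer}. We include a proof of the version that we need.

\begin{lemma}\label{lem:dumer}
Let $\ell$ be an odd multiple of $3$, let $L=\F_{Q^\ell}$, and let $\Nm$ be the norm from $L$ to $\F_{Q^{\ell/3}}$. Any four or fewer of the vectors $(1,x,x^{Q+1},\Nm(x))$, $x\in L$, are linearly independent over $\F_Q$.
\end{lemma}

\begin{proof}
Suppose that distinct $x_1,\ldots,x_w$, with $2\leq w\leq4$, give a dependency with non-zero coefficients $c_i\in\F_Q$. Put $\gamma_i=x_i-x_w$. The sums $\sum c_i$, $\sum c_ix_i$, $\sum c_ix_i^Q$ and $\sum c_ix_i^{Q+1}$ all vanish, so
\begin{equation}\label{eq:gamma}
\sum_ic_i\gamma_i=0,\qquad\sum_ic_i\gamma_i^{Q+1}=0 .
\end{equation}
By the first equation, the $\F_Q$-span of the $\gamma_i$ has dimension at most $w-2$.

Suppose that the dimension is two. Then $w=4$ and $\gamma_3=u\gamma_1+v\gamma_2$ with non-zero $u,v\in\F_Q$, and $\xi=\gamma_1/\gamma_2$ is not in $\F_Q$. The second equation in~(\ref{eq:gamma}) becomes
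$$A\xi^{Q+1}+B(\xi^Q+\xi)+C=0,\qquad A,B,C\in\F_Q,\quad B=c_3uv\neq0 .$$
Subtracting this equation from its $Q$-th power gives $(\xi^{Q^2}-\xi)(A\xi^Q+B)=0$. The second factor is non-zero, since $B\neq0$ and $\xi\notin\F_Q$. So $\xi\in\F_{Q^2}\cap L=\F_Q$, a contradiction.

Therefore $x_i=x_w+u_i\gamma$ for some $\gamma\neq0$ and distinct $u_i\in\F_Q$. From $\sum c_i=0$ and~(\ref{eq:gamma}) we get $\sum c_iu_i^b=0$ for $b=0,1,2$. For $u\in\F_Q$, the norm $\Nm(x_w+u\gamma)$ is a cubic polynomial in $u$ with leading coefficient $\Nm(\gamma)\neq0$. So $\sum c_iu_i^3=0$ as well. This is impossible for at most four distinct $u_i$.
\end{proof}

\begin{corollary}\label{cor:sd}
For every odd $h=2s+1\geq3$ there is an explicit SD code over a field of characteristic two and size at most
$$(2r)^{s+1}\cdot\max\big\{2g,\,(2r)^{\lceil s/2\rceil}\big\}^{h-2}.$$
This is $O(n^{h-2})$ for fixed $r$ and $h$, and $O(rn+r^3)$ for $h=3$. For $h=5$ and fixed $r$, size $O(n^{7/3})$ suffices.
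\end{corollary}

\begin{proof}
Note that $R\leq2r$. Let $Q$ be the least power of two with $Q\geq\max\{g,R^{\lceil s/2\rceil}\}$. Take $y_i=(x_i,x_i^2,\ldots,x_i^{h-2})$ for distinct $x_i\in\F_Q$. Then~(\ref{eq:y}) holds with $\rho=h-2$.

For $h=5$ take $Q=R$ instead, and let $\ell$ be the least odd multiple of $3$ with $Q^\ell\geq g$. Then $Q^\ell\leq Q^6g$, and Lemma~\ref{lem:dumer} gives~(\ref{eq:y}) with $\rho=7\ell/3$.
\end{proof}

For $h=3$ and $g\geq r$ the bound is $O(rn)$, which is optimal among codes with $v_{i,j,b}=\beta_{i,j}^{2^{b-1}}$ in characteristic two. Indeed, if two of the $g\binom{r+1}{2}=rn/2$ sums $\beta_{i,j}+\beta_{i,j'}$ coincide, we get a dependency among columns of $H$ in which at most three columns lie outside position $j$.

\section{Vandermonde-type MR codes for general $h$}

Let $h\geq3$ and $t=\lfloor\frac{h-2}{g}\rfloor+2$, so that $2\leq t<h$. Let $p\geq g$ be a prime that does not divide $a+t-1$. Let $\ell$ be minimal with $p^\ell\geq r+a$, and put $K=\F_{p^{\ell+1}}$. Then $|K|<p^2(r+a)$. Let $\Tr:K\to\F_p$ be the trace. Choose distinct $x_{i,j}\in K$ with $\Tr(x_{i,j})=i\bmod p$, and define $A_i$ by~(\ref{eq:A}).

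We build $H$ as in Lemma~\ref{lem:ext}. The rows of $P$ are $(x_{i,j}^{a+b})_{i,j}$ for $0\leq b<t$. For $P'$ there are two choices.
\begin{itemize}
\item[(A)] Take the rows $(x_{i,j}^{a+b})_{i,j}$ for $t\leq b<h+(g-1)a$.
\item[(B)] Suppose $g=2$, and put $s=h-t=\lfloor\frac{h-1}{2}\rfloor$. Take the $s$ rows $(x_{i,j}^{a+b})_{i,j}$ for $t\leq b<h$. For each $0\leq b<s$, add the row that equals $x_{1,j}^{a+b}$ on the first group and zero on the second.
\end{itemize}
Choice (A) is the code of~\cite{HY,DG}, with the groups placed in additive cosets as in~\cite[Theorem~4]{HY}. Our only change is to choose the characteristic to suit $a+t-1$. Choice (B) has a number of rows that does not depend on $a$.

\begin{theorem}\label{thm:general}
Both choices give MR codes. Hence for fixed $g$, $a$ and $h\geq3$ there are explicit $(k,r,h,a)$-local MR codes over fields of size $O(n^m)$, where
$$m=h+(g-1)a-2-\left\lfloor\frac{h-2}{g}\right\rfloor .$$
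For $g=2$ one can take $m=s+\min\{a,s\}$, where $s=\lfloor\frac{h-1}{2}\rfloor$.
\end{theorem}

\begin{proof}
Fix a pattern $E$. We check the two conditions of Lemma~\ref{lem:ext}. If $e_i=t-1$, then $\Tr(\sigma_i)=(a+t-1)i$ in $\F_p$. Hence
\begin{equation}\label{eq:sigma}
\sigma_i\neq\sigma_{i'}\qquad\text{whenever $i\neq i'$ and $e_i=e_{i'}=t-1$.}
\end{equation}

\begin{claim}
$P$ maps $Z^K(E)$ onto $K^t$.
\end{claim}

We have $Pz=\big(\sum_iS_i(b)\big)_{0\leq b<t}$. If some $e_i\geq t$, the claim follows from Lemma~\ref{lem:sums}(a). Otherwise there are two groups $i,i'$ with $e_i=e_{i'}=t-1$, since with at most one such group we would have $h\leq g(t-2)+1\leq h-1$. By Lemma~\ref{lem:sums}, the image of $P$ contains $(0,\ldots,0,1,\sigma_i)$ and $(0,\ldots,0,1,\sigma_{i'})$. By~(\ref{eq:sigma}), it contains the last unit vector. By Lemma~\ref{lem:sums}(a), it also projects onto the first $t-1$ coordinates. This proves the claim.

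\begin{claim}
If $z\in Z^K(E)$ satisfies $Pz=0$ and $P'z=0$, then $z=0$.
\end{claim}

With choice (A), the local checks and the rows of $P$ and $P'$ give $\sum_{i,j}z_{i,j}x_{i,j}^b=0$ for all $0\leq b<ga+h$. The vector $z$ is supported on $ga+h$ distinct points, so $z=0$.

With choice (B) we have
$$S_1(b)+S_2(b)=0\quad(0\leq b<h),\qquad S_1(b)=S_2(b)=0\quad(0\leq b<s).$$
If $e_i\leq s$ for one of the groups, then $z_i=0$ by Lemma~\ref{lem:sums}(a). The first $h$ sums of the other group then vanish, so $z=0$. Otherwise $h$ is even and $e_1=e_2=s+1=t-1$. By Lemma~\ref{lem:sums}(b), the equations for $b=s$ and $b=s+1$ read
$$S_1(s)+S_2(s)=0,\qquad\sigma_1S_1(s)+\sigma_2S_2(s)=0 .$$
By~(\ref{eq:sigma}), $S_1(s)=S_2(s)=0$, and Lemma~\ref{lem:sums}(a) gives $z=0$. This proves the claim.

The field has size $|K|^m$, where $m$ is the number of rows of $P'$. This number is $h+(g-1)a-t$ for (A), which equals $s+a$ when $g=2$. It is $2s$ for (B).
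\end{proof}

\section{Lower bounds for few groups}

The argument of~\cite{GGY} for $h=3$ finds a line in the projective plane that meets point sets coming from three different groups. With only two groups, we compare the points of one group with the lines of the other.

\begin{theorem}\label{thm:lower}
Suppose that a $(k,r,h,a)$-local MR code over $\F_q$ exists, with $r\geq h\geq3$. Put $g^*=g$ if $h=3$, and $g^*=g-1$ otherwise.
\begin{itemize}
\item[(a)] We have $q(q+1)^2\geq\binom{r+1}{2}\binom{r-h+3}{2}$.
\item[(b)] If $g^*\geq2$, then $4(q+1)^2\geq r^3-r$.
\item[(c)] If $g^*\geq3$, then $3(q+1)\geq\binom{r+1}{2}$.
\end{itemize}
\end{theorem}

Part (c) is the argument of~\cite{GGY}, applied after a reduction to three heavy parities. All three parts use the standard second moment estimate for incidences (see, e.g.,~\cite{Vinh}).

\begin{lemma}\label{lem:var}
Let $\mathcal P$ be a set of $D\geq1$ points in the projective plane over $\F_q$. At most $q(q+1)^2/D$ lines miss $\mathcal P$. For every set $\mathcal L$ of lines,
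$$\sum_{L\in\mathcal L}|L\cap\mathcal P|\leq\frac{D|\mathcal L|}{q}+\sqrt{qD|\mathcal L|}.$$
\end{lemma}

\begin{proof}
Summing over all $q^2+q+1$ lines gives $\sum|L\cap\mathcal P|=D(q+1)$ and $\sum|L\cap\mathcal P|^2=D(q+1)+D(D-1)$. So the mean $\nu$ of $|L\cap\mathcal P|$ satisfies $D/(q+1)\leq\nu\leq D/q$, and
$$\sum_L\big(|L\cap\mathcal P|-\nu\big)^2=qD+D^2-\frac{D^2(q+1)^2}{q^2+q+1}\leq qD .$$
Each line that misses $\mathcal P$ contributes $\nu^2$ to this sum, which gives the first statement. The second follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a non-empty $J\subseteq[r+1]$, put
$$Y_i(J)=Z_i\big(J\cup\{r+2,\ldots,r+a\}\big),\qquad U_i(J)=B_iY_i(J)\subseteq\F_q^h .$$
The space $Y_i(J)$ has dimension $|J|-1$. We use three facts.
\begin{enumerate}
\item If $J\cap J'\neq\emptyset$, then $Y_i(J\cup J')=Y_i(J)+Y_i(J')$. This follows by counting dimensions, since $Y_i(J)\cap Y_i(J')=Y_i(J\cap J')$.
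\item If $J\neq J'$ both have size two, then $Y_i(J)\cap Y_i(J')=0$. A vector in the intersection has at most $a$ non-zero entries and lies in the kernel of $A_i$.
\item If $\sum_i(|J_i|-1)\leq h$, then $(z_i)_i\mapsto\sum_iB_iz_i$ is injective on $\bigoplus_iY_i(J_i)$. The sets extend to a pattern, and the code is MR.
\end{enumerate}

Fix $J_0\subseteq[r+1]$ of size $h-2$, and put $V=\F_q^h/U_g(J_0)$. By Fact~3, $V$ has dimension three. We work in its projective plane. Note that $U_g(J_0)=0$ if $h=3$, and that $g>g^*$ otherwise. In both cases Fact~3 shows that
\begin{equation}\label{eq:inj}
\bigoplus_{i\leq g^*}Y_i(J_i)\longrightarrow V\quad\text{is injective whenever}\quad\sum_{i\leq g^*}(|J_i|-1)\leq3 .
\end{equation}
For $i\leq g^*$, let $\mathcal P_i$ be the set of images in $V$ of the spaces $U_i(J)$ with $|J|=2$. Applying~(\ref{eq:inj}) to the union of two pairs, and using Fact~2, we see that $\mathcal P_i$ consists of $D=\binom{r+1}{2}$ distinct points.

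\textit{\textbf{Part (a):}} Consider the images of the spaces $U_g(J_0\cup\{j\})$, $j\notin J_0$. By Facts~1 and~3, these are $r-h+3$ points, no three of them collinear. They determine $\binom{r-h+3}{2}$ distinct lines, namely the images of the spaces $U_g(J_0\cup\{j,j'\})$. By Fact~3, each of these lines misses $\mathcal P_1$. Now apply Lemma~\ref{lem:var}.

\textit{\textbf{Part (b):}} Let $\mathcal L$ be the set of lines that are images of spaces $U_1(J)$ with $|J|=3$. By~(\ref{eq:inj}), all of them miss $\mathcal P_2$. So $|\mathcal L|\leq q(q+1)^2/D$.

Each pair in $[r+1]$ lies in $r-1$ triples. Two of these triples give different lines, since by Fact~1 and~(\ref{eq:inj}) their images together span $V$. Hence every point of $\mathcal P_1$ lies on at least $r-1$ lines of $\mathcal L$. By Lemma~\ref{lem:var},
$$\frac{r^3-r}{2}=D(r-1)\leq\frac{D|\mathcal L|}{q}+\sqrt{qD|\mathcal L|}\leq(q+1)^2+q(q+1)\leq2(q+1)^2 .$$

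\textit{\textbf{Part (c):}} By~(\ref{eq:inj}), every line misses one of $\mathcal P_1,\mathcal P_2,\mathcal P_3$. By Lemma~\ref{lem:var}, $q^2+q+1\leq3q(q+1)^2/D$. Hence $D\leq3(q+1)$.
\end{proof}

\end{document}
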